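\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Vt}{V_{\mathrm{top}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
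\theoremstyle{remark}
\newtheorem{subremark}{Remark}[equation]
\newtheorem*{notations}{Notation}

\begin{document}
\title{Spinors and the Witt group of a real surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective surface $V$ over $\R$, we give a short proof
that $W(V)$ maps onto the topological Witt group $WR(\Vt)$, with kernel
$(\Z/2)^{\rho_0}$, where $\rho_0$ is the corank of the equivariant first
Chern class. This is the comparison theorem of Karoubi and Weibel, with
its cokernel term corrected; an example shows that the correction is
needed. A construction with two spinors takes the place of their
spectral sequences.
\end{abstract}
\maketitle

Let $V$ be a smooth, geometrically connected projective surface over $\R$,
and let $X=\Vt$ be its space of complex points, on which
$G=\mathrm{Gal}(\C/\R)$ acts. Forgetting the algebraic structure of a
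symmetric form gives a map $\tau$ from the Witt group $W(V)$ to the
topological Witt group $WR(X)$ of Karoubi, Schlichting and Weibel
\cite{KSW}. Let $\rho_0$ be the rank of the cokernel of
$c_1:\Pic(V)\to\bH^2_G(X,\Z(1))$. We prove in Theorem \ref{main} that
\[
0\to(\Z/2)^{\rho_0}\to W(V)\xrightarrow{\ \tau\ }WR(X)\to0
\]
is exact, and that $\tau$ is bijective exactly when $p_g(V)=0$.

Complex surfaces were treated by Zibrowius \cite{Zibrowius}, and real
surfaces without real points by Karoubi and Weibel \cite{RGB}. The case
$V(\R)\ne\emptyset$ is the main theorem of \cite[Thm.\,8.7]{KW}. That
theorem has the same kernel, but gives the cokernel as
$\Delta\oplus(S_t/S_a)$. Here $S_a\subseteq S_t$ are the images of the
algebraic and topological signatures, and $\Delta$ is a subquotient of
$WR(X)$ defined by the cellular filtration.

Our statement differs from theirs in two respects. First, it shows that
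$S_a=S_t$, a point left open in \cite[\S4]{KW}. Second, $\Delta$ is
absent. This is a correction: Example \ref{bielliptic} is a surface with
$\Delta\ne0$, so the sequence printed in \cite{KW} is not exact in general.
It is exact if and only if $\Delta=0$, and in that case it follows from
the sequence above.

The proof in \cite{KW}, which is the only earlier treatment of this case
known to us, compares the Bredon spectral sequences for $KR$ and $KO_G$.
It then matches the outcome with Sujatha's description of the torsion in
$W(V)$ \cite{Sujatha}, by means of results from \cite{RGB}. We use none of
this. The theorem comes from two statements, each with a direct proof.
On the algebraic side, a Brauer class and a signature may be prescribed
at will, subject to an evident congruence (Proposition \ref{realize}).
On the topological side, a $G$-equivariant spin bundle of rank~8 and
signature~0 has two orthonormal spinor fields, one invariant and one
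anti-invariant, and their ratio is a Real structure on the bundle
(Proposition \ref{spinors}). Beyond standard facts on characteristic
classes, we quote only Cox's comparison theorem, purity for Witt groups,
and classical results on quadratic forms over fields.

We claim no novelty for the algebraic half. Its signature~0 case is due
to Sujatha \cite[2.1, 2.2]{Sujatha}, and the method is close to hers and
to that of Colliot-Th\'el\`ene and Parimala \cite{CTP}. The image of the
algebraic signature has been studied further by Monnier \cite{Monnier},
Lerbet \cite{Lerbet}, and Benoist and Lerbet \cite{BL}. That two
orthonormal spinors in dimension~8 define a complex structure is a
classical consequence of triality; compare \cite[Ch.\,IV]{LM} and
\cite{CCV}. Our contribution is to apply it equivariantly to $WR$.

Section \ref{sec:W} contains the algebraic half of the proof.
Section \ref{sec:SW} sets up $WR$ and its characteristic classes, and
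Section \ref{sec:spin} contains the topological half. The two halves are
put together in Section \ref{sec:main}. Section \ref{sec:Delta}, which the
proof does not need, gives the example with $\Delta\neq0$.

\begin{notations}
We write $G=\{1,\sigma\}$, and $\Z(1)$, $\R(1)$ for the sign
representations. The Borel cohomology $\bH^*_G(X,-)$ is the cohomology of
$X_G=X\times_GEG$. The letter $V$ always denotes a smooth, geometrically
connected projective surface over $\R$, and $F$ is its function field.
We allow $V(\R)$ to be empty.
\end{notations}

\section{Forms with prescribed invariants}\label{sec:W}

For a field $K$ of characteristic~0, let $I^n(K)$ be the $n$th power of
the ideal of forms of even rank in $W(K)$; thus $I^2(K)$ is the kernel of
the discriminant on $I(K)$. Let $\Sper K$ be the compact space of
orderings of $K$, whose topology is generated by the sets $\{a>0\}$.
Our general reference is \cite{Lam}. We quote four results.

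\begin{enumerate}
\item[(A)] The Clifford invariant $e_2:I^2(K)\to{}_2\!\Br(K)$ is onto,
with kernel $I^3(K)$ \cite{Merkurjev}.

\item[(B)] If $I^{d+1}(K(\sqrt{-1}))=0$, then $I^{d+1}(K)$ is torsionfree
and equal to $2I^d(K)$; see \cite[\S35]{EKM}. By the Tsen--Lang theorem,
this applies when $K$ has transcendence degree $d$ over $\R$.

\item[(C)] The map $W(V)\to W(F)$ is injective, and its image is the common
kernel of the residues $\partial_x:W(F)\to W(\R(x))$ at the points $x$ of
codimension~1 \cite{BW}. Here, if $\pi$ is a uniformizer at $x$ and
$q=q_0+\langle\pi\rangle q_1$, with $q_0,q_1$ diagonal forms whose entries
are units, then $\partial_xq$ is the reduction of $q_1$.

\item[(D)] If $q\in I^2(F)$, then $\partial_xq$ has even rank, and its
discriminant is the residue of $e_2(q)$ at $x$; see \cite[\S5]{Milnor}.
The group $\Br(V)$ injects into $\Br(F)$, and its elements have trivial
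residues \cite[III.2.22]{Milne}.
\end{enumerate}

The following consequence of (B) is well known.

\begin{lemma}\label{stable}
If $K$ has transcendence degree $d$ over $\R$, the signature maps
$I^{d+1}(K)$ isomorphically onto the group of continuous functions
$\Sper K\to2^{d+1}\Z$.
\end{lemma}

\begin{proof}
The kernel is torsion by Pfister's local--global principle, so it is zero.
The continuous functions $\Sper K\to\Z$ are generated by the
characteristic functions $\chi$ of the sets $\{a_1>0,\dots,a_m>0\}$ with
$m>d$. The form $\bigotimes_i\langle1,a_i\rangle$ has signature $2^m\chi$,
and it lies in $I^m(K)=2^{m-d-1}I^{d+1}(K)$. Hence $2^{d+1}\chi$ is in
the image.
\end{proof}

\begin{definition}\label{center}
Let $x$ be a point of $V$, and $P$ an ordering of $\R(x)$ with real
closure $K$. The elements of $K$ which are bounded by a real number form a
henselian valuation ring $O$ with residue field $\R$. As $V$ is projective,
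$\Spec K\to V$ extends to $\Spec O$. The image of the closed point is a
real point $c(P)$, the {\it center} of $P$.
\end{definition}

In an affine chart about $c(P)$, the coordinates of $c(P)$ are the real
numbers infinitely close to the coordinates of $x$. It follows that
$c:\Sper F\to V(\R)$ is continuous. It is also onto, since local parameters
at a real point embed $F$ in the real field $\R((t_1))((t_2))$.
Because $O$ is henselian, $W(O)=W(\R)$ and $\Br(O)=\Br(\R)=\Z/2$. Therefore,
for $q\in W(V)$ and $\alpha\in\Br(V)$,
\begin{equation}\label{specialize}
\sign_P(q)=\sign_{c(P)}(q),\qquad
\alpha_K=\alpha(c(P))\ \text{ in }\Br(K)=\Z/2.
\end{equation}

Set $I_2(V)=W(V)\cap I^2(F)$.

\begin{proposition}\label{realize}
Let $\alpha\in{}_2\!\Br(V)$, and let $s:V(\R)\to4\Z$ be a locally constant
function such that $\alpha(p)\equiv s(p)/4\pmod2$ at each real point $p$.
Then exactly one $q\in I_2(V)$ has $e_2(q)=\alpha$ and $\sign(q)=s$.
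\end{proposition}

\begin{proof}
By (A), the $q\in I^2(F)$ with $e_2(q)=\alpha$ form a coset of $I^3(F)$.
Over a real closed field, $e_2$ is one quarter of the signature, modulo~2.
So \eqref{specialize} shows that any such $q$ satisfies
$\sign_P(q)\equiv s(c(P))\pmod 8$ for $P\in\Sper F$. By
Lemma \ref{stable} with $d=2$, exactly one $q$ in the coset has
\[
\sign_P(q)=s(c(P))\quad\text{for all }P\in\Sper F.
\]
In view of \eqref{specialize} and the surjectivity of $c$, it remains
to check that this $q$ lies in $W(V)$.

Let $x$ have codimension~1, with uniformizer $\pi$. By (D),
$\partial_xq\in I^2(\R(x))$. An ordering $Q$ of $\R(x)$ lifts to two
orderings $P_\pm$ of $F$, in which $\pm\pi>0$ and each unit at $x$ has the
sign of its reduction. Both have center $c(Q)$, so
\[
2\sign_Q(\partial_xq)=\sign_{P_+}(q)-\sign_{P_-}(q)=0.
\]
By Lemma \ref{stable} with $d=1$, $\partial_xq=0$. Now apply (C).
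\end{proof}

\section{$WR$ and Stiefel--Whitney classes}\label{sec:SW}

Let $X$ be a connected finite $G$-CW complex. A {\it $G$-bundle} is an
$\R$-linear vector bundle with an involution covering that of $X$; we
always give it an invariant metric. A {\it Real bundle} \cite{Atiyah} is a
$G$-bundle together with a complex structure $J$ such that
$\sigma J=-J\sigma$. Their Grothendieck groups are $KO_G(X)$ and $KR(X)$.

\begin{definition}
Forgetting $J$ gives a map $H:KR(X)\to KO_G(X)$, whose cokernel is
$WR(X)$; see \cite[Thm.\,2.2]{KSW}. For instance, $H(\C)=\R\oplus\R(1)$.
The {\it signature} of a $G$-bundle $E$ at $x\in X^G$ is the trace of
$\sigma$ on $E_x$. It vanishes for Real bundles, so it is defined on
$WR(X)$.
\end{definition}

The classes $w_i(E)\in\bH^i_G(X,\Z/2)$ are the Stiefel--Whitney classes of
the bundle $E_G$ on $X_G$. They extend to $KO_G(X)$ by the Whitney
formula, and $w_2$ is additive on the kernel of $w_1$. We set
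$\omega=w_1(\R(1))$.

Kahn \cite{Kahn} constructed an additive Chern class
$c_1:KR(X)\to\bH^2_G(X,\Z(1))$ refining the usual one, and showed that it
classifies Real line bundles. We write $\bar c_1$ for its reduction
modulo~2, and
\[
B=\bH^2_G(X,\Z(1))/2\ \subseteq\ \bH^2_G(X,\Z/2).
\]
The classes in $B$ vanish at every fixed point, since $H^2(G,\Z(1))=0$.
The next lemma is standard; compare \cite{Kahn}.

\begin{lemma}\label{w(H)}
If $m\in KR(X)$ has rank~$0$, then $w_1(Hm)=0$ and $w_2(Hm)=\bar c_1(m)$.
\end{lemma}

\begin{proof}
By the splitting principle we may take $m=L-\C$ with $L$ a Real line
bundle, and by naturality we may take $L=\cO(1)$ on $\C\bP^N$. By
Leray--Hirsch, a class of degree $\le2$ on $(\C\bP^N)_G$ is determined by
its restrictions to a fixed point and to ordinary cohomology. Both
restrictions confirm that $w(HL)=1+\omega+\bar c_1(L)$. Now divide by
$w(H\C)=1+\omega$.
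\end{proof}

\medskip{\it Algebraic forms}\medskip

Now let $X=\Vt$; it is a finite $G$-CW complex of dimension~4, and
$X^G=V(\R)$ has dimension $\le2$. If $(E,\theta)$ is a symmetric form on
$V$, the complex bundle $E$ on $X$ can be written as $E_0\oplus iE_0$, where
$E_0$ is a $G$-subbundle on which $\theta$ is real and positive definite.
Sending $(E,\theta)$ to $E_0$ induces the comparison map
$\tau:W(V)\to WR(X)$ \cite[\S2]{KSW}, which preserves signatures.
Over any invariant subset of $X$, projection along $iE_0$ identifies every
other choice of subbundle with $E_0$.

Cox's theorem \cite{Cox} gives a natural ring isomorphism
$H^*_\et(U,\Z/2)\cong\bH^*_G(U_{\mathrm{top}},\Z/2)$ for real varieties $U$.
Forms of rank~1 on $U$ are classified by $H^1_\et(U,\Z/2)$, through the
double cover $\theta(v,v)=1$. This cover is the unit sphere bundle of
$E_0$, so its class is $w_1(E_0)$. In degree~2, the Kummer class of a line
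bundle is $\bar c_1$ \cite{Krasnov}, so the Kummer sequence reads
\begin{equation}\label{Kummer}
0\to A\to\bH^2_G(X,\Z/2)\to{}_2\!\Br(V)\to0,
\qquad A=\bar c_1(\Pic V)\subseteq B.
\end{equation}

\begin{lemma}\label{generic}
Let $q\in W(V)$ be the class of a form $(E,\theta)$ of rank $2n$, and
represent $\tau(q)$ by $\eta=E_0-H(\C^n)$. Then $q\in I_2(V)$ if and only if
$w_1(\eta)=0$. In that case $w_2(\eta)$ maps to $e_2(q)$ in $\Br(F)$.
\end{lemma}

\begin{proof}
On some dense open $U\subseteq V$, $\theta$ is a diagonal form
$\langle a_1,\dots,a_{2n}\rangle$. Hence $w(\eta)$ restricts to
$(1+(-1))^{-n}\prod(1+(a_i))$ in $H^*_\et(F,\Z/2)$, where $(a)$ is the
square class of $a$. This is the total Stiefel--Whitney class of the
virtual form $\theta-n\langle1,-1\rangle$ over $F$. Its term of degree~1 is
the discriminant of $q$, and when that vanishes its term of degree~2 is
$e_2(q)$ \cite[\S3]{Milnor}. Finally, $H^1_\et(V,\Z/2)$ injects into
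$H^1_\et(F,\Z/2)$ because $V$ is normal.
\end{proof}

\section{Real structures from spinors}\label{sec:spin}

In this section $X$ is any connected finite $G$-CW complex with
$\dim X\le6$ and $\dim X^G\le3$.

\begin{lemma}\label{sections}
A $G$-bundle $E$ of rank $2n\ge8$ and signature~$0$ has orthonormal
sections $s,t$ with $\sigma s(x)=s(\sigma x)$ and
$\sigma t(x)=-t(\sigma x)$. In particular, $H(\C)$ is a summand of $E$.
\end{lemma}

\begin{proof}
We build $s$ cell by cell. Over $X^G$ it must lie in the unit sphere
$S^{n-1}$ of the $+1$-eigenspace, which is 2-connected. The other cells come
in pairs exchanged by $\sigma$. We extend $s$ over one cell of each pair,
using that $S^{2n-1}$ is 5-connected, and over the other by symmetry.
To get $t$, do the same in $s^\perp\otimes\R(1)$. The spheres are now
$S^{n-1}$ and $S^{2n-2}$, which are again 2-connected and 5-connected.
\end{proof}

We recall that the half-spin representations $\Sigma^\pm$ of $\Spin(8)$
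are Euclidean spaces of real dimension~8, and that Clifford multiplication
$\R^8\otimes\Sigma^\pm\to\Sigma^\mp$ is $\Spin(8)$-equivariant and satisfies
$|v\cdot s|=|v|\,|s|$; see \cite[Ch.\,I]{LM}.

\begin{proposition}\label{spinors}
Let $E$ be a $G$-bundle of rank~$8$ and signature~$0$, with
$w_1(E)=w_2(E)=0$. Then $E$ underlies a Real bundle.
\end{proposition}

\begin{proof}
Since $w_1(E)=0$, $E$ has an invariant orientation, so $G$ acts on its
bundle $P$ of oriented orthonormal frames. Since $w_2(E)=0$, the frame
bundle $P_G$ of $E_G$ has a double cover which is connected over each
fiber. As $EG$ is contractible, covers of $P_G$ are the same as
$G$-equivariant covers of $P$. We thus obtain a spin structure
$\widetilde P\to P$ with an involution covering $\sigma$. The involution
commutes with $\Spin(8)$, because that group is connected. Hence the
half-spinor bundles $S^\pm=\widetilde P\times_{\Spin(8)}\Sigma^\pm$ are
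$G$-bundles of rank~8, and $\sigma$ preserves Clifford multiplication.

At a fixed point $x$, choose unit vectors $v,v'\in E_x$ with $\sigma v=v$ and
$\sigma v'=-v'$. Multiplication by $vv'$ is an automorphism of $S^+_x$ which
anticommutes with $\sigma$. So $S^+$ has signature~0, and
Lemma \ref{sections} gives sections $s,t$ of $S^+$.

Both $v\mapsto v\cdot s$ and $v\mapsto v\cdot t$ are isometries of $E$ onto
$S^-$, the ranks being equal. Define an isometry $J$ of $E$ by
\[
(Jv)\cdot s=v\cdot t.
\]
Then $\langle Jv,v\rangle=\langle v\cdot t,v\cdot s\rangle
=|v|^2\langle t,s\rangle=0$. So $J$ is skew as well as orthogonal, and
$J^2=-1$. Applying $\sigma$ to the displayed equation gives
$(\sigma Jv)\cdot s=-(\sigma v)\cdot t=-(J\sigma v)\cdot s$, so
$\sigma J=-J\sigma$.
\end{proof}

\begin{theorem}\label{vanishing}
An element $\xi\in KO_G(X)$ of rank~$0$ vanishes in $WR(X)$ if and only if
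$\sign(\xi)=0$, $w_1(\xi)=0$ and $w_2(\xi)\in B$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{w(H)}. Suppose they hold.
Subtracting $H(L-\C)$ for a suitable Real line bundle $L$, we may assume
that $w_2(\xi)=0$. Every $G$-bundle is a summand of a product bundle
$\R^n\oplus\R(1)^n$, so $\xi=E-H(\C^n)$ for some $n\ge4$ and some $E$ of rank
$2n$ and signature~0. By Lemma \ref{sections}, we may take $n=4$.
As $w(H\C^4)=(1+\omega)^4=1+\omega^4$, we have $w_1(E)=w_2(E)=0$.
By Proposition \ref{spinors}, $E$ is in the image of $H$.
\end{proof}

\section{Comparison of $W$ and $WR$}\label{sec:main}

We return to $X=\Vt$. By \eqref{Kummer}, $B/A$ is a subgroup of
${}_2\!\Br(V)$. It is computed by the real Lefschetz $(1,1)$ theorem
of Krasnov \cite{Krasnov}, whose proof we recall.

\begin{lemma}\label{Lefschetz}
We have $B/A\cong(\Z/2)^{\rho_0}$. Moreover $\rho_0\ge p_g(V)$, and
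$\rho_0=0$ if $p_g(V)=0$.
\end{lemma}

\begin{proof}
By GAGA and Galois descent, the sequence of $G$-sheaves
$0\to\Z(1)\to\cO_\an\to\cO_\an^\times\to0$ gives an exact sequence
\[
\Pic(V)\xrightarrow{\ c_1\ }\bH^2_G(X,\Z(1))\to H^2(X,\cO_\an)^G
\cong\R^{p_g}.
\]
So $\coker(c_1)$ is a finitely generated subgroup of $\R^{p_g}$, hence free,
and $B/A=\coker(c_1)/2\cong(\Z/2)^{\rho_0}$. This subgroup spans $\R^{p_g}$,
because $H^2(X,\R(1))\to H^2(X,\cO_\an)$ is onto by Hodge theory, and
remains onto on $G$-invariants.
\end{proof}

\begin{theorem}\label{main}
For every smooth, geometrically connected projective surface $V$ over $\R$,
there is an exact sequence
\[
0\to(\Z/2)^{\rho_0}\to W(V)\xrightarrow{\ \tau\ }WR(\Vt)\to0.
\]
The map $\tau$ is an isomorphism if and only if $p_g(V)=0$.
\end{theorem}

\begin{proof}
{\it The kernel.}
An element of $\ker(\tau)$ has even rank. By Lemma \ref{generic} and
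Theorem \ref{vanishing},
\[
\ker(\tau)=\{q\in I_2(V):\ \sign(q)=0,\ e_2(q)\in B/A\}.
\]
The classes in $B/A$ vanish at all real points. Proposition \ref{realize},
with $s=0$, therefore shows that $e_2:\ker(\tau)\to B/A$ is an isomorphism.
Lemma \ref{Lefschetz} identifies this group, and shows that it vanishes
exactly when $p_g(V)=0$.

{\it Surjectivity.}
Let $\xi\in KO_G(X)$. Every class in $\bH^1_G(X,\Z/2)$ is $w_1$ of an
algebraic form of rank~1. Subtracting such a form, and then a multiple of
$\langle1\rangle$, we may assume that $w_1(\xi)=0$ and that $\xi$ has
rank~0. Let $\alpha$ be the image of $w_2(\xi)$ in ${}_2\!\Br(V)$.

At a real point $p$ we have $\xi_p=m(\R(1)-\R)$ for some integer $m$, and
$w(\xi_p)=(1+\omega)^m$. As $w_1=0$, $m=2k$ is even. Then
$\sign_p(\xi)=-4k$ and $w_2(\xi_p)=k\omega^2$, so
$\alpha(p)\equiv\sign_p(\xi)/4\pmod 2$. By Proposition \ref{realize}, some
$q\in I_2(V)$ has $e_2(q)=\alpha$ and $\sign(q)=\sign(\xi)$.

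Represent $\tau(q)$ by $\eta$ as in Lemma \ref{generic}. Then $\xi-\eta$ has
rank~0, signature~0 and $w_1=0$, while $w_2(\xi-\eta)\in A\subseteq B$ by
\eqref{Kummer}. By Theorem \ref{vanishing}, $\xi=\tau(q)$ in $WR(X)$.
\end{proof}

\begin{corollary}
The signatures on $W(V)$ and on $WR(\Vt)$ have the same image; that is,
$S_a=S_t$.
\end{corollary}

\begin{subremark}
Our definition of $\rho_0$ is that of \cite{RGB}, and it is the number used
in the proof of \cite[Thm.\,8.7]{KW}, although the word ``cokernel'' is
omitted there. If $V$ is the square of a real elliptic curve, then $p_g=1$,
$\bH^2_G(X,\Q(1))$ has dimension~4, and the two axes and the diagonal give
three independent algebraic classes. So $\rho_0=1$ and $\ker(\tau)=\Z/2$.
The value $(\Z/2)^4$ in \cite[Ex.\,8.9]{KW} is incompatible with both
versions of the theorem.
\end{subremark}

\section{The group $\Delta$}\label{sec:Delta}

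Let $F_pWR(X)$ be the image in $WR(X)$ of those elements of $KO_G(X)$ which
vanish on the $(p-1)$-skeleton. The determinant induces a homomorphism from
$F_1WR(X)/F_2WR(X)$ to the group of $G$-line bundles, and
\cite[Def.\,8.3]{KW} defines $\Delta$ to be its kernel. We show that
$\Delta$ can be nonzero. By Theorem \ref{main}, it is then not a summand of
the cokernel of $\tau$.

\begin{example}\label{bielliptic}
Let $C$ be the real elliptic curve $\C/\Z[i]$, with the usual conjugation.
Let $V$ be the quotient of $C\times C$ by the free involution
$(z,z')\mapsto(z+\frac12,-z')$; it is a bielliptic surface with real points.
Write $z=x+iy$ and $z'=u+iv$. The lifts of the elements of $G$ to the
universal cover $\R^4$ of $X$ form the group of maps
\[
(x,y,u,v)\mapsto
\bigl(x+\tfrac a2,\ \epsilon y+b,\ (-1)^au+c,\ (-1)^a\epsilon v+d\bigr),
\]
with $a,b,c,d\in\Z$ and $\epsilon=\pm1$. The characters $(-1)^c$ and $(-1)^b$
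of this group define $G$-line bundles $L$ and $L'$ on $X$. A map with a
fixed point has $a=c=0$, so $\sigma$ acts trivially on $L$ over $X^G$.
Therefore
\[
\xi=(L-1)(L'-1)
\]
vanishes on the 0-skeleton. Its determinant is trivial, so it defines an
element of $\Delta$.

To detect this element, map the torus $T=(\R/\Z)^2$ to $X$ by
$f(y,u)=(0,y,u,0)$. The map $f$ is equivariant for $\sigma(y,u)=(-y,u)$, and
$T^G$ consists of the circles $y=0$ and $y=\frac12$. For a $G$-bundle $E$ on
$X$, let $E^-$ be the $(-1)$-eigenbundle of $f^*E$ over $T^G$, and put
\[
\delta(E)=\langle w_1(E^-),[T^G]\rangle\in\Z/2.
\]
This defines a homomorphism on $KO_G(X)$. It kills the elements which
vanish on the 1-skeleton, since a loop in $X^G$ can be deformed within $X^G$
into the 1-skeleton.

It also kills every Real bundle $M$. Indeed, $M^-$ is isomorphic, by
multiplication by $i$, to the real part of $f^*M$ over $T^G$. Count the
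zeros of a transverse equivariant section of $\det f^*M$: those outside
$T^G$ come in pairs, so $\delta(HM)\equiv\deg f^*M\pmod2$. Moving $x$ from
$0$ to $\frac12$ gives a homotopy from $f$ to its composite with the
reflection $(y,u)\mapsto(y,-u)$. As this reflection reverses the
orientation of $T$, we get $\deg f^*M=0$.

Thus $\delta$ is defined on $WR(X)/F_2WR(X)$. Now $\sigma$ acts on $L'$ by
$+1$ on the circle $y=0$, and by $-1$ on the circle $y=\frac12$. So
$\xi^-=0$ on the first circle and $\xi^-=LL'-L'$ on the second, where $L$ is
the M\"obius bundle. Hence $\delta(\xi)=1$ and $\Delta\ne0$.
\end{example}

\begin{subremark}
The bundles $L$ and $L'$ come from algebraic forms of rank~1, so $\xi$ is
the image of a torsion element of $I_2(V)$. This locates the gap in
\cite[Thm.\,8.7]{KW}: the proof there takes the torsion of $I_2(V)$ to map
into $F_2WR(X)$.
\end{subremark}

\end{document}
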